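# Completions of number fields with restricted ramification

Claude

*Autonomous unpublished manuscript*

## Introduction

Fix a finite set $S$ of primes. Let $\mathbb Q_S$ be the compositum of all number fields unramified at the primes outside $S$, and put $G_S=\mathrm{Gal}(\mathbb Q_S/\mathbb Q)$. Suppose that an étale $\mathbb Q_v$-algebra $A_v$ of degree $n$ is given for each $v\in S\cup\{\infty\}$. By weak approximation and Krasner's lemma, the $A_v$ are the completions of an étale $\mathbb Q$-algebra. This algebra usually has to ramify outside $S$. Indeed, the discriminant of an algebra unramified outside $S$ is an $S$-unit up to squares, and there are too few such classes to match all families of local discriminants.

One may therefore ask which relations link the completions of a number field unramified outside $S$. We show that, apart from the equality of degrees, every additive relation is torsion.

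**Theorem A.** *Assume $|S|\geq 3$. For $v\in S\cup\{\infty\}$, let $A_v$ be étale $\mathbb Q_v$-algebras of the same degree. There exist an integer $m\geq1$ and étale $\mathbb Q$-algebras $B,B'$, unramified outside $S$, such that*
$$B\otimes\mathbb Q_v\simeq (B'\otimes\mathbb Q_v)\times A_v^{\,m}\qquad\text{for all }v\in S\cup\{\infty\}.$$

The discriminant shows that one cannot always take $m=1$.

The underlying problem is the relative position of the decomposition groups $D_x\subset G_S$ of the places $x$ of $\mathbb Q_S$ above $S$. In the absolute Galois group of $\mathbb Q$, the decomposition groups of two distinct places intersect trivially, by a theorem of F. K. Schmidt [NSW, §XII.1]. Its proof uses unlimited ramification, and much less is known for $G_S$. Chenevier and Clozel [CC], after earlier work of Chenevier [Ch], proved that $D_x$ is the whole local Galois group when $|S|\geq2$. Ivanov [I] studied the intersections $D_x\cap D_y$ and showed, under suitable hypotheses on $S$, that they are not open in $D_x$. We prove the following.

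**Theorem B.** *Assume $|S|\geq2$, and let $x\neq y$ be places of $\mathbb Q_S$ above the primes $p,r\in S$.*

*(i) If $p\neq r$ and $|S|\geq3$, then $D_x\cap D_y=1$.*

*(ii) If $p=r$, then $D_x\cap D_y$ has a procyclic normal subgroup of order prime to $p$ with procyclic quotient.*

**Theorem C.** *Assume $|S|\geq 2$, and let $x$ be a place above $S$. Two closed subgroups of $D_x$ which are conjugate in $G_S$ are conjugate in $D_x$.*

These statements fall short of the full analogue of Schmidt's theorem. We do not know whether the intersection in (ii) is always trivial, nor whether (i) holds for $|S|=2$. They are, however, all that Theorem A requires.

The proofs have two ingredients. The first is the family of $\ell$-adic representations of $G_S$ constructed in [CC]. Their restrictions to $D_x$ can be prescribed only up to duality and up to unknown twists. We eliminate the twists by letting a local inducing character vary, and this settles the case of procyclic subgroups. The second is Waldschmidt's lower bound for the rank of a matrix of $p$-adic logarithms [W]. It shows that an intersection contains almost no wild inertia, which reduces the general case to the procyclic one.

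Section 1 contains two local lemmas. Sections 2 and 3 treat the two ingredients, and Section 4 combines them. Theorem A is deduced in Section 5.

## 1. Preliminaries on local Galois groups

### 1.1. Notation

Write $G_p=\mathrm{Gal}(\overline{\mathbb Q}_p/\mathbb Q_p)$, and let $I\supset P$ be its inertia and wild inertia subgroups. We use the following standard facts [NSW, Ch. VII]. The group $G_p$ is torsion-free, and $G_p/I\simeq\widehat{\mathbb Z}$. The group $I$ has cohomological dimension $1$, and $I/P$ is procyclic of order prime to $p$. The group $P$ is free pro-$p$ of infinite rank.

All subgroups of profinite groups are closed, and $\langle g\rangle$ is the closed subgroup generated by $g$. The $\ell$-adic cyclotomic character is denoted by $\varepsilon_\ell$. Comparing orders in finite quotients gives:

(1.1) *A subgroup of a profinite group which is contained in one of its conjugates is equal to it.*

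**Lemma 1.2.** *Let $q$ be a prime. A pro-$q$ subgroup $Q\subset G_p$ with nontrivial centre is procyclic.*

*Proof.* Let $z\neq1$ be central in $Q$, and let $u\in Q$, $u\neq 1$. Abelian subgroups of the absolute Galois group of $\mathbb Q$ are procyclic (Geyer [G]). So $z$ and $u$ generate a copy of $\mathbb Z_q$, and $\langle z\rangle\cap\langle u\rangle$ is open in both $\langle z\rangle$ and $\langle u\rangle$. As $G_p/I$ is torsion-free, $u\in I$ if and only if $z\in I$.

If $z\notin I$, then $Q$ embeds in $\widehat{\mathbb Z}$. If $z\in I$, then $Q\subset I$ is a free pro-$q$ group. Having a nontrivial centre, it has rank one. ∎

### 1.3. Induced representations

Let $U\subset G_p$ be open, and let $X$ be the group of continuous characters $U\to\mathbb C^\times$ of $p$-power order. For $\theta\in X$, the representation $\psi_\theta=\mathrm{Ind}_U^{G_p}\theta$ has character
$$T_\theta(g)=\sum_{d\in U\backslash G_p,\ dgd^{-1}\in U}\theta(dgd^{-1}).$$

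Call a function on $X$ a *trigonometric polynomial* if it is a linear combination of the functions $\theta\mapsto\theta(u)$, $u\in U$. These functions form an algebra which is stable under complex conjugation.

**Lemma 1.4.** *A trigonometric polynomial which vanishes whenever $\psi_\theta$ is irreducible vanishes identically. In particular, some $\psi_\theta$ is irreducible.*

*Proof.* Let $L$ be the fixed field of $U$, let $L'$ be its Galois closure, and put $N=\mathrm{Gal}(\overline{\mathbb Q}_p/L')$. By local class field theory, $\psi_\theta|_N$ is the sum of the characters $\theta\circ N_{L'/L}\circ d$ of $L'^\times$, for $d\in U\backslash G_p$. The group $G_p$ permutes them transitively. Hence $\psi_\theta$ is irreducible unless $\theta$ lies in one of the finitely many subgroups
$$X_d=\{\theta:\ \theta\circ N_{L'/L}\circ d=\theta\circ N_{L'/L}\},\qquad d\notin U.$$

For $d\notin U$, the linear map $\mathrm{Tr}_{L'/L}\circ d-\mathrm{Tr}_{L'/L}$ is nonzero, by the linear independence of field automorphisms. Using the exponential, we see that the elements $N_{L'/L}(d(a)/a)$ contain a subgroup of $L^\times$ isomorphic to $\mathbb Z_p$. Every element of $X_d$ kills this subgroup, while all its characters extend to elements of $X$. So $X_d$ has infinite index.

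Choose a translation-invariant mean on the abelian group $X$. Each $X_d$ has mean zero, and distinct characters of $X$ are orthonormal. Write the given function as $\Phi=\sum c_je_j$, with distinct characters $e_j$ of $X$. It is bounded and supported on $\bigcup X_d$. The mean of $|\Phi|^2$, which equals $\sum|c_j|^2$, is therefore zero. The last assertion is the case $\Phi=1$. ∎

## 2. Procyclic subgroups

### 2.1. The global representations

From now on $|S|\geq2$. By [CC, Théorème A], the map $G_p\to G_S$ attached to an embedding $\mathbb Q_S\to\overline{\mathbb Q}_p$ is injective for every $p\in S$. We use it to identify $G_p$ with a decomposition group. We also fix isomorphisms $\overline{\mathbb Q}_\ell\simeq\mathbb C$.

**Proposition 2.2.** *Let $p\in S$, and let $r,\ell\in S\setminus\{p\}$, possibly equal. Let $\psi$ be an irreducible complex representation of $G_p$, of dimension $n$ and with finite image. There is a continuous representation $\rho:G_S\to\mathrm{GL}_{2n}(\overline{\mathbb Q}_\ell)$ such that*
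$$(\rho|_{G_p})^{\rm ss}\simeq\psi\chi_1\oplus\psi^\vee\chi_2$$
*for some characters $\chi_1,\chi_2$. If $\ell\neq r$, then moreover $(\rho|_{G_r})^{\rm ss}\simeq\bigoplus_{i=0}^{2n-1}\chi_3\varepsilon_\ell^{\,i}$ for some character $\chi_3$.*

*Proof.* As in [CC, §5], we first twist $\psi$. Choose $u\in I\cap\ker\psi$ with $\varepsilon_p(u)$ of infinite order, and a finite order character $\eta$ of $G_p$ with $\eta(u)^2\neq1$. Evaluation at $u$ shows that $(\psi\eta)^\vee$ is not an unramified twist of $\psi\eta$. Let $\omega$ be the supercuspidal representation of $\mathrm{GL}_n(\mathbb Q_p)$ with parameter $\psi\eta$.

For such an $\omega$, [CC, Théorème B] provides a self-dual cuspidal representation $\Pi$ of $\mathrm{GL}_{2n}(\mathbb A_{\mathbb Q})$ with these properties:

- $\Pi$ is regular algebraic and unramified at the primes other than $p$ and $r$;
- $\Pi_r$ is the Steinberg representation;
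- $\Pi_p$ is induced from $\omega\chi\otimes\omega^\vee\chi^{-1}$, with $\chi$ unramified.

By [HT] and [TY], there is an $\ell$-adic representation attached to $\Pi$. At every prime other than $\ell$ it is given by the local Langlands correspondence, up to the normalizing twist. It is thus unramified outside $\{p,r,\ell\}$ and has the stated restrictions to the two Weil groups. The restrictions to $G_p$ and $G_r$ follow by continuity. ∎

### 2.3. Proof of Theorem B (i)

Let $g\in D_x\cap D_y$, and choose $\ell\in S\setminus\{p,r\}$. Let $\psi$ be any irreducible finite-image representation of $D_x=G_p$, and let $\rho$ be given by Proposition 2.2.

Since $g\in D_y$, the ratio of two eigenvalues of $\rho(g)$ lies in $\mathbb Z_\ell^\times$. Since $g\in D_x$, these ratios include those of $\psi(g)$, which are roots of unity. So $\psi(g^w)$ is scalar for $w=2(\ell-1)$.

Suppose $g\neq1$. Then $g^w\neq1$, and some open normal subgroup $U\subset G_p$ does not contain $g^w$. Take $\psi=\psi_\theta$ irreducible, by Lemma 1.4. Then $\psi(g^w)$ has trace zero and cannot be scalar. ∎

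**Proposition 2.4.** *Two procyclic subgroups $C,C'\subset G_p$ which are conjugate in $G_S$ are conjugate in $G_p$.*

*Proof.* Choose generators $g,g'$ which are conjugate in $G_S$. We first show that a $G_p$-conjugate of $g'^2$ lies in $C$.

If not, compactness gives an open subgroup $U\supset C$ of $G_p$ containing no $G_p$-conjugate of $g'^2$. It then contains none of $g'$ either. Thus $T_\theta(g')=T_\theta(g'^2)=0$ for all $\theta\in X$.

Put $t_1=T_\theta(g)$ and $t_2=T_\theta(g^2)$. When $\psi_\theta$ is irreducible, apply Proposition 2.2 to it with $r=\ell$. The traces of $\rho(g')$ and $\rho(g'^2)$ vanish, hence so do those of $\rho(g)$ and $\rho(g^2)$. With $a=\chi_1(g)$ and $b=\chi_2(g)$, this reads
$$at_1+b\,\overline{t_1}=0,\qquad a^2t_2+b^2\,\overline{t_2}=0.$$
Multiplying $a^2t_1^2=b^2\overline{t_1}^{\,2}$ by $b^2\overline{t_2}=-a^2t_2$ eliminates $a$ and $b$:
$$t_1^2\,\overline{t_2}+\overline{t_1}^{\,2}\,t_2=0.$$
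The left side is a trigonometric polynomial in $\theta$. It is positive at $\theta=1$, because $g\in U$. This contradicts Lemma 1.4.

We may therefore assume $g'^2\in C$. Write $C=C_2\times C_{\rm odd}$, with $C_2$ the pro-$2$ part, and similarly for $C'$. Then $C'_{\rm odd}\subset C_{\rm odd}$, and these groups are equal by (1.1) applied in $G_S$. If $C_2'=1$, then $C_2=1$ and we are done.

Otherwise, let $Z$ be the centralizer of $g'^2$ in $G_p$. It contains $C$ and $C'$ and centralizes $C'_{\rm odd}$. After conjugating $C'$ by an element of $Z$, we may assume that $C_2$ and $C_2'$ lie in the same Sylow $2$-subgroup of $Z$. This subgroup contains the pro-$2$ part of $g'^2$ as a nontrivial central element, so it is procyclic by Lemma 1.2. Hence one of $C_2,C_2'$ contains the other, and they are equal by (1.1). ∎

## 3. The wild part of an intersection

**Proposition 3.1.** *Let $x\neq y$ be places of $\mathbb Q_S$ above $p\in S$. Then $\varepsilon_p$ is injective on every pro-$p$ subgroup of $D_x\cap D_y$.*

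We use the following consequence of Waldschmidt's theorem [W], which rests on a zero estimate of Masser. A complete exposition is given in [D].

(3.1) *Let the entries of a $d\times n$ matrix be $p$-adic logarithms of algebraic numbers, and suppose they are linearly independent over $\mathbb Q$. Then the matrix has rank at least $dn/(d+n)$. In particular, its rank is $d$ if $n>d(d-1)$.*

Its application to units goes back to Waldschmidt's bound for the Leopoldt defect in the same paper.

Embed $\mathbb Q_S$ in $\overline{\mathbb Q}_p$ so as to induce $x$, and write $D=D_x$ and $y=hx$, with $h\notin D$. Suppose that $g\in D_x\cap D_y$ generates a nontrivial pro-$p$ group and that $\varepsilon_p(g)=1$. Put $g'=h^{-1}gh\in D$. We shall obtain a linear relation between logarithms of units which contradicts (3.1).

### 3.2. A linear relation

For $u\in\overline{\mathbb Q}_p^\times$ fixed by $g$, put
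$$\kappa_g(u)=\big(g(u^{1/p^k})/u^{1/p^k}\big)_k\in\mathbb Z_p(1).$$
This is a well-defined homomorphism, since $g$ fixes $\mu_{p^\infty}$. Define $\kappa_{g'}$ in the same way, and choose a basis of $\mathbb Z_p(1)$.

The fixed field of $g$ in $\overline{\mathbb Q}_p$ has absolute Galois group $\mathbb Z_p$ and contains $\mu_{p^\infty}$. By Kummer theory it contains an element $\alpha$ which is not a $p$-th power. Its value group is $p$-divisible, so we may take $\alpha$ to be a unit. Then $\kappa_g(\alpha)\neq0$.

The group $D$ has infinite index in $G_S$. Otherwise it would contain an open subgroup of a wild inertia group at some $r\in S\setminus\{p\}$. Such a group is nonabelian free pro-$r$, whereas the pro-$r$ subgroups of $G_p$ are metabelian.

Let $N\subset G_S$ be open and normal, put $W=\langle g\rangle N$, and let $M$ be the fixed field of $W$. For $N$ small enough:

- $\alpha$ lies in $M_x$;
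- $h\notin ND$, so that $x$ and $y$ induce distinct places of $M$;
- $M$ contains $\mu_{p^2}$, and so is totally complex;
- $s=[G_S:ND]>16$.

Since $g$ lies in both $D_x$ and $D_y$, the completions $M_x$ and $M_y$ both have degree $[M:\mathbb Q]/s$. Let $d\geq2$ be the sum of these two degrees. Then
$$d+2\leq 2d<[M:\mathbb Q]/4.\tag{3.2}$$

Let $H\subset W$ be generated by $D_x\cap W$ and $D_y\cap W$, and let $\Omega\supset M$ be its fixed field. The $d$ embeddings of $M$ in $\overline{\mathbb Q}_p$ which induce $x$ or $y$ are given by elements $\sigma_1,\dots,\sigma_d$ of $D\cup Dh^{-1}$. Their classes in $G_S/W$ are distinct.

Let $u$ be a unit of the ring of integers of $\Omega$. Its $p$-power roots lie in $\mathbb Q_S$, so
$$\kappa_g(u)=\varepsilon_p(h)\,\kappa_{g'}(h^{-1}u).$$
Here $u$ lies in $M_x$, and $h^{-1}u$ lies in the closure of $h^{-1}M$, which is a copy of $M_y$. On the units of a $p$-adic field, a homomorphism to $\mathbb Z_p$ is a $\mathbb Q_p$-linear form in the logarithm. Such a form is a linear combination of the embeddings of the field. We obtain constants $c_i\in\overline{\mathbb Q}_p$ such that
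$$\sum_{i=1}^d c_i\log\sigma_i(u)=0\qquad\text{for all }u\in\mathcal O_\Omega^\times.\tag{3.3}$$
The $c_i$ attached to $x$ are not all zero, since $\kappa_g(\alpha)\neq0$.

### 3.3. Archimedean places of $\Omega$

Fix $\iota:\mathbb Q_S\to\mathbb C$, with complex conjugation $c\in G_S$. Each $\gamma\in G_S$ defines the place $|\iota\gamma(\cdot)|$ of $\Omega$. Two elements define the same place exactly when they have the same image in $\langle c\rangle\backslash G_S/H$.

**Lemma 3.4.** *The group $H$ has infinite index in $G_S$. For $i\neq j$, the closed set*
$$Y_{ij}=\{\gamma\in G_S:\ c\gamma\sigma_i\in\gamma\sigma_jH\}$$
*has empty interior.*

*Proof.* For a number field $K\subset\mathbb Q_S$, class field theory gives
$$\dim\mathrm{Hom}(\mathrm{Gal}(\mathbb Q_S/K),\mathbb Q_p)=1+r_2(K)+\delta(K),$$
where $\delta(K)$ is the Leopoldt defect. This defect does not decrease when $K$ is enlarged.

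Let $E\subset\mathrm{Hom}(W,\mathbb Q_p)$ be the space of homomorphisms vanishing on $H$. By local class field theory, vanishing on the two decomposition groups imposes at most $d+2$ conditions. Thus, by (3.2),
$$\dim E>1+[M:\mathbb Q]/4+\delta(M).\tag{3.4}$$
In particular $E\neq0$, so $H$ has infinite index.

Suppose that $Y_{ij}$ contains $\gamma N'$, where $N'\subset W$ is open and normal in $G_S$. Put $c_0=(\gamma\sigma_i)^{-1}c\,\gamma\sigma_i$. Then
$$\nu^{-1}c_0\nu\in\sigma_i^{-1}\sigma_jH\qquad\text{for all }\nu\in N'.$$
It follows that $c_0\notin W$ and that $c_0^{-1}\nu^{-1}c_0\nu\in H$ for all $\nu\in N'$.

The restriction to $N'$ of any element of $E$ is therefore invariant under conjugation by the group $W_0$ generated by $W$ and $c_0$. Hence $E$ embeds in
$$\mathrm{Hom}(N',\mathbb Q_p)^{W_0}=\mathrm{Hom}(W_0,\mathbb Q_p).$$
The fixed field $M_0$ of $W_0$ is a proper subfield of $M$. So $r_2(M_0)\leq[M:\mathbb Q]/4$ and $\delta(M_0)\leq\delta(M)$. This contradicts (3.4). ∎

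### 3.5. Proof of Proposition 3.1

Fix $n>d(d-1)$. By Lemma 3.4, the sets $Y_{ij}$ and all two-sided translates of $H$ are closed and nowhere dense. We can therefore choose successively elements $\gamma_k\in G_S$, indexed by $k\in\{1,\dots,d\}\times\{1,\dots,n\}$, so that the $d^2n$ places of $\Omega$ defined by the $\gamma_k\sigma_i$ are distinct.

Choose a number field in $\Omega$ on which these places remain distinct and which has at least one further archimedean place. By Dirichlet's unit theorem, for every $T>0$ it contains units $u_1,\dots,u_n$ with
$$\log|\iota\gamma_k\sigma_i(u_j)|=T\,\delta_{k,(i,j)}+O(1),$$
where the error is bounded independently of $T$.

For large $T$, this square matrix, with rows $k$ and columns $(i,j)$, is invertible. So the $dn$ units $\sigma_i(u_j)$ are multiplicatively independent. Their $p$-adic logarithms are then linearly independent over $\mathbb Q$. By (3.1), the $p$-adic matrix $(\log\sigma_i(u_j))$ has rank $d$, contradicting (3.3). ∎

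## 4. Arbitrary closed subgroups

We keep the identification $D_x=G_p$. The next lemma contains Theorem B (ii).

**Lemma 4.1.** *Let $y\neq x$ lie above $p$, and let $H$ be a subgroup of $D_x\cap D_y$. Then $H=A\langle g\rangle$ for some $g\in H$, where $A\subset I$ is procyclic, of order prime to $p$, and normal in $H$.*

*Proof.* By Proposition 3.1, the pro-$p$ subgroups of $H$ embed in $\mathbb Z_p^\times$. Being torsion-free, they are procyclic. Moreover $\varepsilon_p$ is injective on the normal subgroup $H\cap P$, which is therefore central in $H$.

By the Schur–Zassenhaus theorem, $H\cap I=(H\cap P)\times A$, with $A$ of order prime to $p$. The group $A$ embeds in $I/P$, so it is procyclic. It is characteristic in $H\cap I$, so it is normal in $H$.

The quotient $H/A$ is a central extension of a subgroup of $\widehat{\mathbb Z}$ by $H\cap P$, and hence is abelian. All its Sylow subgroups are procyclic, so it is procyclic. ∎

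### 4.2. Proof of Theorem C

Let $H,H'\subset G_p$ satisfy $H=hH'h^{-1}$ with $h\in G_S$. We may assume $h\notin G_p$. Then $H\subset D_x\cap D_{hx}$, and Lemma 4.1 gives $H=A\langle g\rangle$. Put $A'=h^{-1}Ah$ and $g'=h^{-1}gh$, so that $H'=A'\langle g'\rangle$.

By Proposition 2.4, $A'$ is conjugate to $A$ in $G_p$. The group $AP$ is normal in $G_p$, because $I/P$ is procyclic. Hence
$$A'P=AP.$$
By the same proposition, we may conjugate $H'$ in $G_p$ so that $\langle g'\rangle=\langle g\rangle$. This preserves the displayed equality.

Suppose first that $\langle g\rangle$ has order prime to $p$. Then $H$ and $H'$ are complements to the normal Sylow $p$-subgroup $P$ of $HP=H'P$. They are conjugate by Schur–Zassenhaus.

Suppose now that the pro-$p$ part of $\langle g\rangle$ is nontrivial. We show that $A=A'$, which gives $H=H'$. Fix a prime $q\neq p$, and let $A_q,A_q'$ be the pro-$q$ parts of $A,A'$. Both are normalized by $g$. The pro-$p$ subgroups of $\mathbb Z_q^\times$ are finite, so some $z\neq1$ in the pro-$p$ part of $\langle g\rangle$ centralizes both.

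Let $Z$ be the centralizer of $z$ in $G_p$. By Lemma 1.2, the pro-$p$ group $\langle z\rangle(Z\cap P)$ is isomorphic to $\mathbb Z_p$. The group $A_q$ normalizes it and fixes $z$, so centralizes it. Consequently
$$Z\cap A_qP=A_q\times(Z\cap P).$$
This group contains $A_q'$, since $A_q'P=A_qP$. Its only Sylow $q$-subgroup is $A_q$, so $A_q'\subset A_q$. Both groups map isomorphically onto the same subgroup of $I/P$, and they are therefore equal. ∎

## 5. Application to the completions of number fields

### 5.1. Proof of Theorem A

For a profinite group $G$, let $\mathcal S(G)$ be the set of conjugacy classes of closed subgroups. By compactness, it is the inverse limit of the finite sets $\mathcal S(G/N)$, and hence a profinite space.

A finite continuous $G$-set $Y$ defines a locally constant function $f_Y(H)=|Y^H|$ on $\mathcal S(G)$. Burnside's table of marks is triangular with nonzero diagonal. Therefore $f_Y$ determines $Y$, and the $f_Y$ span the $\mathbb Q$-vector space of locally constant rational functions on $\mathcal S(G)$.

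Put $G_\infty=\mathrm{Gal}(\mathbb C/\mathbb R)$, and consider the continuous maps
$$\mathcal S(G_v)\longrightarrow\mathcal S(G_S),\qquad v\in S\cup\{\infty\}.$$
They are injective. For finite $v$ this is Theorem C, and for $v=\infty$ it holds because $\mathbb Q_S$ is not real. Any two of their images meet only in the class of the trivial subgroup. For two finite places this is Theorem B (i), and for $\infty$ and $p$ it holds because $G_p$ is torsion-free.

Let $Y_v$ be the $G_v$-set corresponding to $A_v$. The functions $f_{Y_v}$ agree at the trivial subgroup, where their value is the common degree. So they glue to a locally constant function on the union of the images. This union is closed in the profinite space $\mathcal S(G_S)$, and the function extends to a locally constant $f:\mathcal S(G_S)\to\mathbb Q$.

There are then an integer $m\geq1$ and finite $G_S$-sets $Y,Y'$ with $mf=f_Y-f_{Y'}$. Restricting to $G_v$ gives an isomorphism of $G_v$-sets between $Y$ and the disjoint union of $Y'$ with $m$ copies of $Y_v$. The étale algebras $B,B'$ corresponding to $Y,Y'$ have the required properties. ∎

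When $|S|=2$, the same proof applies if one prescribes only $A_\infty$ and a single $A_p$.

**Corollary 5.2.** *Assume $|S|\geq3$. For each $v\in S\cup\{\infty\}$, let $c_v$ be a function from the isomorphism classes of finite extensions of $\mathbb Q_v$ to a fixed torsion-free abelian group. Suppose that*
$$\sum_v\sum_{w\mid v}c_v(K_w)=0$$
*for every number field $K$ unramified outside $S$. Then $c_v(L)=[L:\mathbb Q_v]\,c_v(\mathbb Q_v)$ for all $v$ and $L$, and $\sum_vc_v(\mathbb Q_v)=0$.*

*Proof.* Extend $c_v$ additively to étale algebras. Applying the hypothesis to the factors of $B$ and $B'$ gives $\sum_vc_v(A_v)=0$ for every family $(A_v)$ of constant degree. Take first all $A_v=\mathbb Q_v$. Then take $A_v=L$ at one place and split algebras of the same degree at the others. ∎
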